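\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\zm}{z_{\max}}

\title{Double Scattering of Glueballs and the AdS/CFT Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the planar limit, the fixed angle elastic amplitude of glueballs dual to the dilaton in an AdS slice obeys the counting rule $s^{-6}$. We show that this is no longer the leading power when $1/N$ corrections are included. Type IIB supergravity lets each glueball split into two colour singlets of twist two, which scatter independently. We calculate this process at strong coupling and find a term of order $N^{-8}s^{-11/2}$, with an explicit coefficient that vanishes at no angle. By power counting, no other multiple collision gives a larger power, and none enhances the production of three or more glueballs at generic angles.
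\end{abstract}

\section{Strings and hard scattering}

Scattering at fixed angle is one of the oldest ways of telling hadrons from strings. For four particles with incoming momenta $p_i$ we write
\begin{equation}
s=-(p_1+p_2)^2,\qquad t=-(p_2+p_3)^2,\qquad u=-(p_1+p_3)^2 .
\end{equation}
The hard regime is $s\to\infty$ with $\xi=-t/s=\sin^2(\theta/2)$ fixed, $0<\xi<1$. There, string amplitudes in flat space decrease exponentially. Constituent counting \cite{BF,MMT} predicts instead
\begin{equation}\label{rule}
{\cal A}\sim s^{2-\Delta/2},
\end{equation}
where $\Delta$ is the total twist of the operators that create the hadrons.

Polchinski and Strassler \cite{PS} obtained (\ref{rule}) from the AdS/CFT correspondence \cite{Mal}, by integrating the flat string amplitude over the position of the collision in AdS. Boschi-Filho and Braga \cite{BB} found the same law for $2\to m$ glueball scattering, using a map between the modes of an AdS slice and boundary states. For glueballs dual to the dilaton $\Delta=4(m+2)$, so the elastic amplitude falls as $s^{-6}$. Later work covered other geometries and mesons, and tested the approximations involved \cite{BT,BFSW,APSW,BNNP}. These fixed angle calculations describe a single collision at tree level.

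In QCD there is a competing mechanism, found by Landshoff \cite{Lan}. Different pairs of constituents can collide at well separated points, and the freedom in their separation gives extra powers of $\sqrt s$. Because quarks carry colour, this process has a Sudakov suppression \cite{Mue,BS}. Polchinski and Strassler stressed that the counting rule assumes a single hard process. They left independent collisions as an open question, suggesting that these might be absent at large 't~Hooft coupling. Brodsky and de T\'eramond \cite{BdT} observed that they are nonplanar.

We will see that independent collisions are present at strong coupling and that they violate (\ref{rule}). We borrow two ideas. One is the description of Landshoff scattering by the transverse distance between the collisions \cite{BS}. The other comes from deep inelastic scattering \cite{DIS}: at the cost of powers of $1/N$, a hadron can split into colour singlets of lower twist. The resulting process is drawn in Fig.~1 and its amplitude is given in (\ref{main}).

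\begin{center}
\setlength{\unitlength}{1mm}
\begin{picture}(90,40)
\qbezier(20,34)(32.5,31)(45,28)\qbezier(20,34)(32.5,23)(45,12)
\qbezier(20,6)(32.5,17)(45,28)\qbezier(20,6)(32.5,9)(45,12)
\qbezier(70,34)(57.5,31)(45,28)\qbezier(70,34)(57.5,23)(45,12)
\qbezier(70,6)(57.5,17)(45,28)\qbezier(70,6)(57.5,9)(45,12)
\put(45,28){\circle*{4}}\put(45,12){\circle*{4}}
\put(41,33){$(y,z)$}\put(40.5,5){$(0,z')$}
\linethickness{0.7mm}
\put(8,34){\line(1,0){12}}\put(8,6){\line(1,0){12}}
\put(70,34){\line(1,0){12}}\put(70,6){\line(1,0){12}}
\put(2,33){$p_2$}\put(2,5){$p_1$}\put(84,33){$p_3$}\put(84,5){$p_4$}
\end{picture}

Fig. 1: {\it Glueballs (thick lines) split into two-form quanta, which meet in two string collisions.}
\end{center}

The calculation rests on the usual approximations of this subject. Each collision is treated as in \cite{PS}, at leading order in the large 't~Hooft coupling $\lambda$ and averaged over narrow resonances (see \cite{BNNP}). We work order by order in $1/N$. We evaluate the double scattering region explicitly, and estimate the neighbouring regions by power counting rather than by rigorous bounds.

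\section{AdS/CFT correspondence and glueball constituents}

We take type IIB theory on a slice of AdS$_5\times S^5$ of unit radius,
\begin{equation}
ds^2=\frac{\eta_{\mu\nu}dy^\mu dy^\nu+dz^2}{z^2}+d\Omega_5^2,\qquad 0<z\le\zm ,
\end{equation}
with mostly plus signature. Then $\alpha'=\lambda^{-1/2}$, and the five dimensional gravitational coupling is $\kappa=2\pi/N$.

Besides $SO(6)$, the supergravity theory has a $U(1)$ symmetry \cite{Int}. We give charge 2 to the complex field formed by the dilaton and the axion. At the wall $z=\zm$ we impose linear conditions that respect these symmetries and do not mix different five dimensional fields. So, as in \cite{BB}, the glueball is a dilaton mode with no linear admixture of lower twist. (Such an admixture would change $\Delta$ already in the planar limit \cite{PS}.)

We need three facts about the spectrum \cite{KRN,Int}. Every mode has twist at least two. The modes of charge $\pm2$ have twist at least four. The modes of twist two have charges $0,\pm\frac12,\pm1$, and charge $\pm1$ occurs only for six complex two-forms $B^I$ and their conjugates. Hence a dilaton that splits into two quanta of twist two must give $BB$ or $\bar B\bar B$.

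The relevant terms of the five dimensional action \cite{GRW,BHS} are
\begin{align}\label{action}
S={}&\frac1{2\kappa^2}\int\!\sqrt{-g}\,\Big[{\cal R}+12-\tfrac12(\partial\Phi)^2\Big]\nonumber\\
&+\int\Big[\,i\bar B^I\wedge dB^I-\bar B^I\wedge *B^I
-\frac\Phi2\big(B^I\wedge *B^I+\bar B^I\wedge *\bar B^I\big)\Big]+\dots
\end{align}
The cubic coupling is not a free parameter. The real and imaginary parts of $B^I$ form an $SL(2,\mathbb R)$ doublet, so their mass terms come with $e^{\Phi}$ and $e^{-\Phi}$.

The lightest dilaton glueball $H$, of mass $\mu$, corresponds to
\begin{equation}
\Phi=\sqrt2\,\kappa\,\psi(z)H(y),\qquad
\psi(z)=\frac{8c}{\mu^2}\,z^2J_2(\mu z),\qquad
\int_0^{\zm}\frac{dz}{z^3}\,\psi^2=1 .
\end{equation}
The last condition fixes $c>0$, and $\psi\simeq cz^4$ near the boundary.

To find the two-form modes we write $B=\beta+dz\wedge A$, with $\beta$ and $A$ four dimensional forms. Superscripts $\pm$ denote self-dual and anti-self-dual parts. For a suitable orientation the free equations are
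\begin{equation}
z\,(\partial_z\beta-dA)^\pm=\pm\beta^\pm,\qquad
A_\nu=-z\,\partial^\mu(\beta^+-\beta^-)_{\mu\nu}.
\end{equation}
The symmetric wall conditions are $\beta^+=0$ and $\beta^-=0$. We choose the first, since the second leaves a massless particle. The Bessel recursion relations then give
\begin{equation}\label{modes}
B=\sum_a{\cal N}_a\,z\Big[J_0(M_az)F_a^+-J_2(M_az)F_a^--M_aJ_1(M_az)\,dz\wedge V_a\Big],
\end{equation}
where $V_a$ is a complex Proca field of mass $M_a$, $F_a=dV_a$, and
\begin{equation}
J_0(M_a\zm)=0,\qquad {\cal N}_a=\frac{\sqrt2}{\zm|J_1(M_a\zm)|}.
\end{equation}
These fields are canonically normalized. Indeed, for a unit wave at rest the charge $\int\bar B\wedge B$ per unit volume has modulus $2M_a{\cal N}_a^2\int dz\,zJ_1^2=2M_a$.

We also need the ten dimensional form of these modes. The complex two-form potential is proportional to $Y^IB^I$, where $Y^I$ is the unit vector on $S^5$ \cite{KRN}. Take one mode $V_a=\epsilon\,e^{ik\cdot y}$ with large momentum, and with the circular polarization that makes $k\wedge\epsilon$ self-dual. Using $(zJ_0)'+M_azJ_1=J_0$, the leading part of the field strength is
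\begin{equation}
d(Y^IB)\simeq{\cal N}_aJ_0(M_az)\,d(zY^I)\wedge F_a .
\end{equation}
The six forms $E^I=d(zY^I)/z$ are orthonormal, and the momentum in a local inertial frame is $zk$. So this is a transverse massless wave with polarization $\epsilon\wedge E^I$, uniform on the sphere, and with profile
\begin{equation}
\chi_a(z)={\cal N}_az^2J_0(M_az),\qquad \int_0^{\zm}\frac{dz}{z^3}\,\chi_a^2=1 .
\end{equation}
The behaviour $z^2$ confirms that it has twist two. The other two helicities have twists three and four.

We require the glueball to lie below the threshold for decay into two-forms:
\begin{equation}\label{stable}
0<\mu<2M_1\approx4.81/\zm .
\end{equation}
This holds for the Neumann condition $\psi'(\zm)=0$, which gives $J_1(\mu\zm)=0$ and $\mu\zm\approx3.83$. The Dirichlet condition of \cite{BB} gives $\mu\zm\approx5.14$, so at finite $N$ that glueball is a resonance, and we do not treat it. From (\ref{stable}) and $|J_2(w)|\le w^2/8$ we have
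\begin{equation}\label{psibound}
0<\psi(z)\le cz^4 .
\end{equation}

We now calculate the amplitude for a glueball of momentum $p$ to be found as a pair of two-form quanta. For two-forms we write $F\cdot F'=\frac12F_{\mu\nu}F'^{\mu\nu}$. Inserting the modes in (\ref{action}) gives the vertex
\begin{equation}\label{vertex}
{\cal L}=-\frac12\sum_{a,a'}g_{aa'}\,H\,\bar F_a^{I-}\cdot\bar F_{a'}^{I-}+\dots,\qquad
g_{aa'}=\sqrt2\,\kappa\int_0^{\zm}\frac{dz}{z^3}\,\psi\chi_a\chi_{a'} .
\end{equation}
Here $\bar F=d\bar V$. The dots stand for terms $H\bar F^+\!\cdot\bar F^+$ and $H\bar V\cdot\bar V$, and for the complex conjugates.

Let $f$ be any constant self-dual tensor with $f\cdot f=0$, so that $f_{\mu\rho}f_\nu{}^\rho=0$. Put $(kf)_\nu=k^\mu f_{\mu\nu}$ and $kfk'=(kf)\cdot k'$. A Proca propagator of momentum $k$ joining $f\cdot F_a$ to the vertex makes the replacements $\bar V\to i\,kf$ and $\bar F\to k\wedge kf$. Reflection along $k$ reverses duality and sends $f$ to $f-2k\wedge kf/k^2$, so $(k\wedge kf)^+=\frac12k^2f$. Therefore the terms $\bar F^+\!\cdot\bar F^+$ and $\bar V\cdot\bar V$ give zero. The term displayed in (\ref{vertex}) gives, with $k'=p-k$,
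\begin{equation}
(k\wedge kf)\cdot(k'\wedge k'f)=(kfk')^2=(kfp)^2 .
\end{equation}

For spacelike $y$, and with $\bar x=1-x$, the Wick rotated scalar integral is
\begin{equation}
\int\frac{d^4k}{(2\pi)^4}\frac{e^{ik\cdot y}}{(k^2+M_a^2)(k'^2+M_{a'}^2)}
=\frac1{16\pi^2}\int_0^1dx\,e^{ixp\cdot y}\int_0^\infty\frac{d\sigma}{\sigma}\,
e^{-y^2/4\sigma-\sigma{\cal M}^2},
\end{equation}
where ${\cal M}^2=\bar xM_a^2+xM_{a'}^2-x\bar x\mu^2$ is positive by (\ref{stable}). The numerator $(kfp)^2$ acts as two $y$ derivatives. Since $pfp=0$ and $(pf)\cdot(pf)=0$, it only multiplies the integrand by $-(yfp)^2/4\sigma^2$. Thus
\begin{equation}\label{pair}
\langle0|T\,f\!\cdot\!F_a^I(y)\,f\!\cdot\!F_{a'}^J(0)|p\rangle
=\delta^{IJ}\frac{g_{aa'}(yfp)^2}{64\pi^2}\int_0^1dx\,e^{ixp\cdot y}
\int_0^\infty\frac{d\sigma}{\sigma^3}\,e^{-y^2/4\sigma-\sigma{\cal M}^2}.
\end{equation}
Contact terms in the propagators could contribute only at $x=0$ or $x=1$.

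We will use (\ref{pair}) for $p$ of order $\sqrt s$ and $y=b\,n+O(s^{-1/2})$, where $n$ is the unit normal to the scattering plane. Lorentz invariance allows two more tensor structures in $\langle F^+F^+\rangle$, which $f$ projects out. They contain one factor of $(y\wedge p)^+$ or none, times functions of $p\cdot y$ and $y^2$. They are therefore smaller by powers of $s^{-1/2}$.

Choose $\epsilon=(e+in)/\sqrt2$, with $e$ the transverse unit vector in the scattering plane for which $p\wedge\epsilon$ is self-dual. Then $pf\bar\epsilon=0$ and $(yfp)^2\simeq-\frac12b^2(pf\epsilon)^2$. Two unit waves with this polarization and momenta $xp$, $\bar xp$ would give $-x\bar x(pf\epsilon)^2e^{ixp\cdot y}$. So (\ref{pair}) is a superposition of such pairs of waves. Including their profiles, the bulk wave function of the pair is $\delta^{IJ}\int dx\,e^{ixp\cdot y}\,\Psi$, with
\begin{equation}\label{Psi}
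\Psi(x,b;z,z')=\frac{b^2}{128\pi^2x\bar x}\sum_{a,a'}g_{aa'}\chi_a(z)\chi_{a'}(z')
\int_0^\infty\frac{d\sigma}{\sigma^3}\,e^{-b^2/4\sigma-\sigma{\cal M}^2}.
\end{equation}
The same real function describes the pair $\bar B\bar B$ and, with $p\to-p$, an outgoing glueball.

Near the boundary the sums over modes produce
\begin{equation}
h(\sigma,z)=\sum_a{\cal N}_a^2J_0(M_az)\,e^{-\sigma M_a^2},
\end{equation}
and (\ref{Psi}) becomes
\begin{equation}\label{Psi0}
\Psi\simeq\frac{\kappa c}{\sqrt2\,\pi^2}\;x\bar x\,\rho(x,b)\;z^2z'^2 ,
\end{equation}
where
\begin{align}
\rho(x,b)&=\frac{b^2}{64(x\bar x)^2}\int_0^\infty\frac{d\sigma}{\sigma^3}\,e^{-b^2/4\sigma}\,W(x,\sigma),\label{rho}\\
W(x,\sigma)&=\frac{e^{x\bar x\mu^2\sigma}}{c}\int_0^{\zm}dz\,z\,\psi(z)\,h(\bar x\sigma,z)\,h(x\sigma,z).\label{W}
\end{align}

Let us show that $\rho$ is positive and decays at large $b$, uniformly in $x$. The function $h/2\pi$ is the Dirichlet heat kernel of a disc of radius $\zm$, with the source at the centre. By the maximum principle,
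\begin{equation}
0<h(\sigma,z)\le h_0(\sigma,z)=\frac{e^{-z^2/4\sigma}}{2\sigma}\qquad(z<\zm).
\end{equation}
With (\ref{psibound}) this gives $W>0$. For the upper bound we use
\begin{equation}\label{gauss}
\int_0^\infty dz\,z^5h_0(\bar x\sigma,z)h_0(x\sigma,z)=16(x\bar x)^2\sigma,\qquad
\int_0^\infty dz\,z^5h_0(\sigma,z)=32\sigma^2 .
\end{equation}
Below, $C$ denotes constants independent of $x$, $\sigma$ and $b$. For $\sigma\le\zm^2$ the first integral gives $W\le C(x\bar x)^2\sigma$.

For $\sigma\ge\zm^2/2$ the series for $h$ gives $h\le Ce^{-\sigma M_1^2}$. Using the second integral for smaller $\sigma$, we get $\int dz\,z^5h\le C\sigma^2e^{-\sigma M_1^2}$ for all $\sigma>0$. Now let $\sigma\ge\zm^2$ and, by symmetry, $x\le\frac12$. We apply the pointwise bound to $h(\bar x\sigma,z)$ and the integrated bound to $h(x\sigma,z)$, and obtain $W\le Cx^2\sigma^2e^{-\sigma(M_1^2-\mu^2/4)}$.

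Hence, for any $\gamma>0$ with $\gamma^2<M_1^2-\mu^2/4$, we have $W\le C(x\bar x)^2\sigma e^{-\gamma^2\sigma}$ for all $x$ and $\sigma$. The integral (\ref{rho}) then gives
\begin{equation}\label{rhobound}
0<\rho(x,b)\le C\,|b|\,K_1(\gamma|b|).
\end{equation}
The right side is bounded and decays exponentially. Consequently the length
\begin{equation}\label{L}
L=\int_0^1dx\int_{-\infty}^\infty db\,\rho(x,b)^4
\end{equation}
is finite and strictly positive. It equals $\zm$ times a function of $\mu\zm$.

As $b\to0$ only small $\sigma$ and $z$ matter, and (\ref{gauss}) gives $\rho\to1$. So the pair is not created by the wall. The role of the wall is to limit its size.

\section{Glueball double scattering amplitudes}

In flat space, the tree amplitude of four massless type IIB states is \cite{GSW}
\begin{equation}\label{VS}
{\cal T}=\kappa^2\frac{\cal K}{stu}\,G(\alpha's/4),\qquad
G(w)=\frac{\Gamma(1-w)\Gamma(1+\xi w)\Gamma(1+\bar\xi w)}{\Gamma(1+w)\Gamma(1-\xi w)\Gamma(1-\bar\xi w)},
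\end{equation}
with $\bar\xi=1-\xi$. Our waves are uniform on $S^5$, so the integral over the sphere just produces the five dimensional $\kappa^2$. The factor $\cal K$ is of degree eight in the momenta. It tends to $s^4$ in forward elastic scattering, as graviton exchange requires. We define
\begin{equation}
Q=1-\xi\bar\xi,\qquad\text{so that}\qquad st+tu+us=-s^2Q,\quad s^4+t^4+u^4=2s^4Q^2 .
\end{equation}
For four dilatons ${\cal K}=\frac12(s^4+t^4+u^4)=s^4Q^2$.

In general $\cal K$ is a component of the delta function of the sixteen supermomenta. The axion-dilaton and the complex two-form are the terms of degree zero and two in the eight Grassmann variables of the multiplet \cite{BO}. For four dimensional momenta these variables split into two sets of four, and the delta function factorizes into two ${\cal N}=4$ Yang--Mills ones. The state $\epsilon\wedge E^I$ is a scalar of one factor times a gluon of the other. So for $B^{I_1}B^{I_2}\bar B^{I_3}\bar B^{I_4}$, all incoming, $\cal K$ is the product of the open string kinematic factors \cite{GSW} for four gluons and four scalars:
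\begin{align}
{\cal K}&=4\,[(p_1\wedge\epsilon_1)\cdot(p_2\wedge\epsilon_2)]\,
[(p_3\wedge\bar\epsilon_3)\cdot(p_4\wedge\bar\epsilon_4)]\;{\cal S},\nonumber\\
{\cal S}&=-tu\,\delta^{I_1I_2}\delta^{I_3I_4}-su\,\delta^{I_1I_4}\delta^{I_2I_3}-st\,\delta^{I_1I_3}\delta^{I_2I_4}.
\end{align}
Our polarizations satisfy $p\wedge\epsilon=i\sqrt2\,(p\wedge n)^+$, so each square bracket equals $s/2$. Thus ${\cal K}=s^2{\cal S}$, which has the right forward limit. Summing over the six values of each index,
\begin{equation}
\sum_{I_i}{\cal S}^2=36(t^2u^2+s^2u^2+s^2t^2)+12\,stu\,(s+t+u)=36\,s^4Q^2 .
\end{equation}
Four point amplitudes conserve the $U(1)$ charge, so two legs must be $B$ and two $\bar B$. The six possible assignments give
\begin{equation}\label{sumK}
\sum{\cal K}^2=2(s^4+t^4+u^4)\times36\,s^4Q^2=144\,s^8Q^4 .
\end{equation}

The prescription of \cite{PS} for a collision in AdS is to evaluate $\cal T$ at the local momenta $zp_i$, multiply by the profiles and integrate over $z$. The integral is dominated by $z\sim(\alpha's)^{-1/2}$, so the wall can be sent to infinity. If the product of the profiles is $z^\tau$, the result is
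\begin{equation}\label{F}
{\cal F}_\tau(s,t)=\int_0^\infty dz\,z^{\tau-5}\,{\cal T}(z^2s,z^2t)
=\frac{\kappa^2{\cal K}}{2stu}\Big(\frac4{\alpha's}\Big)^{\tau/2-1}{\cal I}_{\tau/2-2}(\xi),
\end{equation}
which scales as $s^{2-\tau/2}$. Here
\begin{equation}
{\cal I}_q(\xi)=\int_0^\infty dw\,w^q\,G(w),
\end{equation}
along a path that runs parallel to the real axis above the poles.

These integrals never vanish. The reflection formula gives
\begin{equation}
G(w)=\frac{\sin\pi\xi w\,\sin\pi\bar\xi w}{\pi\xi\bar\xi\,w\sin\pi w}\,E(w)^2,\qquad
E(w)=\frac{\Gamma(1+\xi w)\Gamma(1+\bar\xi w)}{\Gamma(1+w)} .
\end{equation}
By Stirling's formula $E(w)$ behaves as $\sqrt w\,(\xi^\xi\bar\xi^{\bar\xi})^w$, so ${\cal I}_q$ converges. Its imaginary part comes from the poles at the positive integers:
\begin{equation}\label{ImI}
{\rm Im}\,{\cal I}_q=\frac1{\pi\xi\bar\xi}\sum_{j=1}^\infty j^{\,q-1}\sin^2(\pi j\xi)\,E(j)^2>0\qquad(0<\xi<1).
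\end{equation}

A single collision of four dilatons has $\tau=16$ and gives the known planar result
\begin{equation}\label{A1}
{\cal A}_1=\frac{\kappa^2c^4}{2}\Big(\frac4{\alpha'}\Big)^7\,\frac{Q^2\,{\cal I}_6}{\xi\bar\xi}\;s^{-6}.
\end{equation}

Consider now Fig.~1. Glueball $i$ sends a fraction $x_i$ of its momentum to a collision at $(y,z)$ and the rest to a collision at $(0,z')$. At fixed $x_i$ and $b$, the factor $\Psi$ varies over four dimensional distances that do not depend on $s$, while each collision has a size of order $s^{-1/2}$. So each collision sees plane waves with slowly varying profiles, and the prescription of \cite{PS} applies to it. At the splitting vertices the local invariants are of the order of the AdS curvature, so supergravity is valid there. Second order perturbation theory in the collision vertex gives
\begin{equation}\label{A2def}
i{\cal A}_2=\frac{i^2}{2!}\sum\int d^4y\,\frac{dz}{z^5}\frac{dz'}{z'^5}
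\prod_{i=1}^4\Big[\int_0^1dx_i\,e^{ix_ip_i\cdot y}\,\Psi(x_i,b;z,z')\Big]\,
{\cal T}(zx_ip_i)\,{\cal T}(z'\bar x_ip_i).
\end{equation}
The sum runs over the charges and $SO(6)$ indices, which are the same in both collisions.

By momentum conservation the phase is $\sum_{i=1}^3(x_i-x_4)\,p_i\cdot y$. The integrals over $x_i-x_4$ keep the three numbers $p_i\cdot y$ of order one. This justifies the form $y=b\,n+O(s^{-1/2})$ used above. The distance $b$ does not appear in the phase. The Gram determinant of $p_1,p_2,p_3$ has modulus $stu/4$, so at leading power
\begin{equation}\label{pinch}
\int d^4y\;e^{i\sum_ix_ip_i\cdot y}\;\longrightarrow\;
\frac{2(2\pi)^3}{\sqrt{stu}}\prod_{i=1}^3\delta(x_i-x_4)\int_{-\infty}^\infty db .
\end{equation}
This is the kinematic factor of Landshoff scattering \cite{Lan,BS}. All the fractions take a common value $x$. Both collisions are then on shell and have the same angle $\theta$.

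By (\ref{Psi0}) each collision has $\tau=8$, and the integrals over $z$ and $z'$ give
\begin{equation}
{\cal F}_8(x^2s,x^2t)\,{\cal F}_8(\bar x^2s,\bar x^2t)=(x\bar x)^{-4}\,{\cal F}_8(s,t)^2 .
\end{equation}
The singular factor is cancelled by the factor $(x\bar x)^4$ from the four wave functions. The remaining integral over $x$ and $b$ is exactly (\ref{L}), so
\begin{equation}
{\cal A}_2=\frac{i(2\pi)^3}{\sqrt{stu}}\;\frac{\kappa^4c^4}{4\pi^8}\;L\,\sum{\cal F}_8(s,t)^2 .
\end{equation}
Substituting (\ref{F}), (\ref{sumK}) and $stu=\xi\bar\xi s^3$, we arrive at
\begin{equation}\label{main}
\boxed{\;{\cal A}_2=\frac{72\,i}{\pi^5}\,\kappa^8c^4\Big(\frac4{\alpha'}\Big)^6
\frac{Q^4\,{\cal I}_2^{\,2}}{(\xi\bar\xi)^{5/2}}\;L\;s^{-11/2}\;}
\end{equation}
By (\ref{rhobound}) and (\ref{ImI}), the coefficient is finite and nonzero for every $0<\theta<\pi$. In gauge theory variables,
\begin{equation}\label{ratio}
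\frac{{\cal A}_2}{{\cal A}_1}=\frac{2304\,\pi i}{N^6\sqrt\lambda}\;
\frac{Q^2\,{\cal I}_2^{\,2}}{(\xi\bar\xi)^{3/2}\,{\cal I}_6}\;L\sqrt s .
\end{equation}
The wall enters this ratio only through $L$. The dependence on energy and angle is fixed by the AdS region.

No Sudakov factor multiplies (\ref{main}) at this order. The separated constituents are colour singlets, and planar gluon exchange is already contained in the bulk tree amplitudes. Four splittings and two collisions use up the factor $\kappa^8\propto N^{-8}$, and any further exchange costs another $1/N^2$.

We must also ask whether the edges of the region could cancel this term. Our approximations require $x\bar x|b|\sqrt s\gg\lambda^{1/4}$. By (\ref{rhobound}), the excluded set contributes $O(s^{-1/2}\ln s)$ to $L$. At the edge $b\to0$ the two collisions merge into one with $\tau=16$, which scales as $s^{-6}$. At the edge $x\sim s^{-1/2}$ one collision becomes soft. The other gives $s^{-2}$, and each glueball gives $\int x\,dx\sim s^{-1}$, so the total is again $s^{-6}$. The same holds for $\bar x\sim s^{-1/2}$. By this counting the edges are smaller than (\ref{main}) by $s^{-1/2}$, up to logarithms.

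The power counting extends to $2\to m$ scattering with any number $l$ of collisions. Let glueball $i$ send fractions $x_{iv}>0$, with $\sum_vx_{iv}=1$, to some of the points $y_v$. The phase $\sum x_{iv}\,p_i\cdot y_v$ is stationary when
\begin{equation}\label{stat}
\sum_ix_{iv}\,p_i=0\quad\text{for all }v,\qquad
p_i\cdot y_v=c_i\quad\text{for all $v$ reached by }i ,
\end{equation}
for some numbers $c_i$. Let $r$ be the dimension of the space of solutions $y_v$, modulo a common translation. Each of the other $4(l-1)-r$ relative coordinates gives a factor $s^{-1/2}$, as in (\ref{pinch}). Each collision gives $s^{2-\tau_v/2}$, where $\tau_v$ is its total twist. With $\tau=\sum_v\tau_v$, the contribution scales as
\begin{equation}\label{general}
{\cal A}_l\sim s^{\,2-\tau/2+r/2}.
\end{equation}
A dilaton glueball supplies either one quantum of twist at least four, or several of twist at least two. So $\tau\ge\Delta=4(m+2)$.

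For $m=2$ any three of the momenta are independent, so every collision involves all four glueballs. The $y_v$ can then differ only along $n$, which gives $r=l-1$ and $\tau\ge\max(16,8l)$. The exponent in (\ref{general}) is at most $-6$ for $l=1$, at most $-11/2$ for $l=2$, and at most $-9$ for $l\ge3$. Thus (\ref{main}) attains the largest power available to any multiple collision.

For $m\ge3$ and generic momenta, $r=0$. To see this, we may discard the patterns for which the first equation in (\ref{stat}) is solvable only on a lower dimensional set of momenta. For the others the conditions are semialgebraic, so near a generic point we can choose a solution $x_{iv}$ that depends smoothly on the momenta. We vary that equation, contract it with $y_v$ and sum over $v$. Since $\sum_v\delta x_{iv}=0$, the result is
\begin{equation}
\sum_iX_i\cdot\delta p_i=0,\qquad X_i=\sum_vx_{iv}\,y_v .
\end{equation}
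This holds for all variations with $\sum_i\delta p_i=0$ and $p_i\cdot\delta p_i=0$, so $X_i=X+\zeta_ip_i$ for some vector $X$ and numbers $\zeta_i$. A translation sets $X=0$, and then $c_i=p_i\cdot X_i=0$. Generically any four of the momenta are independent, so those entering each collision span spacetime. Hence all the $y_v$ vanish, as claimed. Related pinch regions of four and five point Feynman graphs are studied in \cite{GHJM,Gar}.

So multiple collisions do not raise the exponent $2-\Delta/2$ of \cite{PS,BB} for the production of three or more glueballs at generic angles. For elastic scattering they raise it from $-6$ to $-11/2$, starting at order $N^{-8}$. According to (\ref{ratio}), the new term overtakes the planar one at $\sqrt s\sim N^6\sqrt\lambda/L$. We have not resummed the higher orders in $1/N$, which may carry logarithms of $s$.

\end{document}
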